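# The word problem for Baumslag–Solitar groups and hyperbolic groups in the streaming model

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how much memory a randomized one-pass algorithm needs to decide whether a word of length $n$ represents the identity of a fixed group. Logarithmic space suffices for linear groups. Lohrey, Lück, Thumm and Xochitemol left open two further cases: the Baumslag–Solitar group $\mathrm{BS}(2,3)$, and hyperbolic groups.

We settle the first case. For $\mathrm{BS}(2,3)$, and for every other Baumslag–Solitar group that is not residually finite, space $O(\sqrt n(\log n)^{3/2})$ is sufficient and space $\Omega(\sqrt n)$ is necessary.

The same upper bound holds for every hyperbolic group. We prove that any group with an $o(\sqrt n)$-space algorithm is hyperlinear. Hence the exponent $1/2$ is optimal for the class of hyperbolic groups, unless all of them are hyperlinear. For the stronger task of fingerprinting group elements with small error, we show unconditionally that some hyperbolic group needs linear space.

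The proofs build on the stack of hash values and the nested information-cost argument that Magniez, Mathieu and Nayak devised for well-parenthesized expressions.

## 1 Introduction

The word problem of a finitely generated group asks whether a given product of generators equals the identity. In the streaming model the word is read once, from left to right, and the resource is memory. Deterministic algorithms need about the logarithm of the growth function of the group, which is linear for most groups of interest. Randomization can save an exponential factor.

Lohrey, Lück, Thumm and Xochitemol [13] studied this problem systematically. They obtained $O(\log n)$ space for linear groups, and for groups built from these by graph products and certain wreath products. Their algorithms are *distinguishers*: the memory state is a fingerprint of the group element read so far. They also proved a linear lower bound for Thompson's group $F$, and placed the Grigorchuk group between $\Omega(n^{1/3})$ and $O(n^{0.768})$.

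Two of their open problems concern us. One asks whether a group that is not residually finite can have a logarithmic-space distinguisher, and names $\mathrm{BS}(2,3)$ as a concrete case. With random access, the word problem of that group is in logarithmic space [21]. The other asks for the streaming complexity of hyperbolic groups, and in particular whether it is $O(\log n)$. To our knowledge, the best bounds for $\mathrm{BS}(2,3)$, and for the class of hyperbolic groups, were $\Omega(\log n)$ and the trivial $O(n)$.

We determine the complexity of all Baumslag–Solitar groups up to a polylogarithmic factor (**Corollary 1**). Logarithmic space suffices for the residually finite ones. For all the others, the complexity is $\tilde\Theta(\sqrt n)$ (**Theorems 1 and 2**). In particular, the answer for $\mathrm{BS}(2,3)$ is negative.

Our algorithm also applies to every hyperbolic group (**Theorem 1**). In the other direction, a group that is not hyperlinear needs space $\Omega(\sqrt n)$ (**Theorem 3**). For a group that is not sofic, distinguishers with small constant error need space $\Omega(n)$ (**Theorem 4**). Sandhu and Thom [19], building on [17], recently constructed a hyperbolic group that is not sofic. For that group, distinguishers need almost quadratically more space than general algorithms (**Corollary 2**).

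We do not decide whether every hyperbolic group has a general $O(\log n)$-space algorithm. By Theorem 3, a positive answer would make every hyperbolic group hyperlinear. Non-hyperlinear groups exist [1], but we know of no hyperbolic one. Non-soficity alone does not supply one, since a non-sofic group can be hyperlinear [4].

Our starting point is the work of Magniez, Mathieu and Nayak [15] on the language $\mathrm{Dyck}(2)$. Their one-pass algorithm replaces stretches of a stack by hash values. In a group there is a new difficulty. Nothing in the stream announces how far a cancellation goes, and it may stop inside a stretch that has already been hashed. We leave such a cancellation unfinished and record a short connecting path. We also let the stack become coarser with age, much as in exponential histograms [8]. The long connectors are then paid for by elapsed time.

For the lower bounds, two-party communication gives only Equality, just as it does for parentheses. We follow [15] in nesting $\sqrt n$ primitive instances and measuring the information in the middle message on correct inputs only, a device that goes back to [2]. We also use their mixture of coins, which makes the first player deterministic and leaves the second randomized. The primitive instance of [15], developed further in [6, 11], relies on a test that leaves the stack unchanged when it succeeds and spoils it otherwise. No group element behaves this way. Our primitive instances therefore change the group element, and they need new arguments.

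Theorem 3 extracts an approximate representation from an algorithm. It can be viewed as a noncommutative relative of the results that extract linear sketches from turnstile algorithms [12, 10]. Approximate representations have also been linked to entanglement [20] and to the memory of quantum channels [9].

## 2 Definitions and preliminaries

Fix a finite symmetric generating set of a group $G$. Changing it rescales lengths by a constant factor. When we feed a group element to an algorithm, we use a fixed shortest word for it. We work in the model of [13], which charges for the memory kept between letters.

**Definition 1** (Streaming algorithm, distinguisher). A *streaming algorithm* with space $s$ is a probabilistic automaton with at most $2^s$ states. We let $S_G(n)$ be the least space with which one decides whether a word of length at most $n$ equals $1$ in $G$, with error at most $1/3$.

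An *$\epsilon$-distinguisher* chooses its initial state at random and is deterministic afterwards. Two words of length at most $n$ lead to the same state with probability at least $1-\epsilon$ if they are equal in $G$, and at most $\epsilon$ otherwise.

**Definition 2** (Hyperbolicity). In a connected graph, put $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. The graph is *$\delta$-hyperbolic* if all vertices satisfy
$$(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta .$$
We take $\delta$ to be a positive integer. A group is *hyperbolic* if its Cayley graph is $\delta$-hyperbolic for some $\delta$ [3]. Trees are $\delta$-hyperbolic for every $\delta$.

**Definition 3** (Baumslag–Solitar groups). For nonzero integers $p,q$, let $\mathrm{BS}(p,q)=\langle a,t\mid t^{-1}a^pt=a^q\rangle$.

This group is residually finite exactly when $|p|=1$, $|q|=1$ or $|p|=|q|$ [16], and in those cases it is linear. It acts on its Bass–Serre tree, which has degree $|p|+|q|$ and whose vertices are the cosets $g\langle a\rangle$. We use Britton's lemma [14]: a word containing $t$ or $t^{-1}$ is nontrivial if it has no subword $t^{-1}a^et$ with $p\mid e$ and no subword $ta^et^{-1}$ with $q\mid e$.

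**Definition 4** (Sofic, hyperlinear). The group $G$ is *sofic* if, for every finite $F\subset G$ and $\epsilon>0$, one can assign permutations of a finite set to the elements of $F$ with two properties. Each relation $xy=z$ in $F$ holds on a $1-\epsilon$ fraction of the points, and each $x\ne1$ moves a $1-\epsilon$ fraction of them.

The group is *hyperlinear* if, for every finite $F_0\ni1$, every $x_0\in F_0\setminus\{1\}$ and every $\epsilon>0$, there are $D\times D$ unitary matrices $u(x)$, $x\in F_0F_0$, such that
$$\|u(x)u(y)-u(xy)\|_2^2\le\epsilon D\quad(x,y\in F_0),\qquad \operatorname{Re}\operatorname{tr}u(x_0)\le\tfrac23D .$$

The latter condition is equivalent to the usual one by tensor-power amplification [5]. Here $\|\cdot\|_2$ is the Frobenius norm. We write $\|\cdot\|_1$ for the trace norm, and $\|\cdot\|$ for total variation distance. The chain rule and Pinsker's inequality give the following fact.

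**Fact 1.** *Let $M,T,Y_1,\dots,Y_L$ be random variables, where $M$ takes at most $2^s$ values. Let $k$ be uniform in $\{1,\dots,L\}$. Conditioned on $(T,Y_{<k})$, the joint law of $(M,Y_k)$ is, on average, within distance $\sqrt{s/L}$ of the product of its marginals.*

## 3 Algorithms

In this section $G$ acts on a $\delta$-hyperbolic graph of bounded degree, with a base vertex $o$. This is the Cayley graph if $G$ is hyperbolic, and the Bass–Serre tree with $o=\langle a\rangle$ if $G=\mathrm{BS}(p,q)$.

Let $g_i$ be the product of the first $i$ letters. The *current vertex* $g_io$ moves a bounded distance per letter. The algorithm *holds* a vertex $v$ if it stores $g_i^{-1}v$, described by a path from $o$. This takes $O(1+d(v,g_io))$ bits and can be updated letter by letter. Distances, geodesics and neighbours of held vertices can be computed. The difficulty is that $o$ may be too far away to hold.

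### 3.1 Markers

The only randomness is a prime $P$, chosen uniformly in $[n^5,2n^5]$. The *fingerprint* of an $O(n)$-bit integer is its residue modulo $P$. All held vertices will be within distance $O(n)$ of the current one.

**Definition 5** (Marker). A *marker* for a pair of vertices $(v,v^+)$ is a record of $O(\log n)$ bits. It is created when both vertices are held, and it is updated at each later letter. Whenever $v^+$ and a vertex $y$ are held, the marker can test whether $y=v$. Each fixed test errs with probability $O(n^{-2})$.

**Lemma 1.** *Markers exist for hyperbolic groups and for Baumslag–Solitar groups.*

*Proof.* In a Cayley graph, store the fingerprint of the fixed shortest word for $(v^+)^{-1}v$.

Now let $G=\mathrm{BS}(p,q)$ and $r=p/q$. The group acts on $\mathbb Q$ by $a(\xi)=\xi+1$ and $t(\xi)=r\xi$. Let $X(g)$ be the image of $0$ under $g$, and let $h(g)$ be the exponent sum of $t$ in $g$. Then
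$$X(gg')=X(g)+r^{h(g)}X(g'),\qquad X(a^N)=N .$$

By induction on $\ell$, the element $a^{(pq)^\ell}$ fixes the ball of radius $\ell$ about $o$. So the $\langle a\rangle$-orbit of a vertex in that ball has size dividing $(pq)^\ell$. Fix a representative of each orbit.

Suppose $(v,v^+)$ is held at time $i$. Choose a word $f$ of length $O(n)$ with $fo=g_i^{-1}v^+$. Write $f^{-1}g_i^{-1}v=a^e\zeta$, where $\zeta$ is an orbit representative, and let $K$ be the size of its orbit. With $\phi=fa^e$, the element $g_i\phi$ maps $(\zeta,o)$ to $(v,v^+)$. The marker stores the fingerprint of $\zeta$. It also stores $K$, through the exponents of its prime factors.

At a later time $j$, the same procedure applied to $(y,v^+)$ gives $\phi'$ and $\zeta'$. The element $\phi^{-1}g_i^{-1}g_j\phi'$ fixes $o$, so it equals $a^N$ for some integer $N$. Therefore $y=v$ if and only if $\zeta'=\zeta$ and $K\mid N$.

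The formula for $X$ writes $N/K$ as a sum of at most $n+2$ rational numbers. There is one term for $\phi^{-1}$, one for each letter read in between, and one for $\phi'$. Given $K$ and a counter for $h$, each term is known when its factor appears. Its denominator divides $(pq)^{O(n)}$.

Let $\xi$ be the sum of the fractional parts of these terms. The marker keeps the counter and $\xi\bmod P$. We have $K\mid N$ if and only if $\xi\in\{0,\dots,n+1\}$, and we test this modulo $P$. Each nonzero difference between $\xi$ and one of these integers has a numerator of $O(n)$ bits. So only $O(n^2)$ primes give a wrong answer. ∎

### 3.2 The one-pass algorithm

Call a pair of vertices $(x',x)$ *outward* if $d(o,x)\ge d(o,x')+d(x',x)-2\delta$. By the triangle inequality, if $(y,z)$ is outward, then so is every pair of vertices taken in order along a geodesic from $y$ to $z$.

**Fact 2.** *Let $(x',x)$ be outward, with $\sigma=d(x',x)\ge8\delta$. Let $\gamma$ be a geodesic from $x$ to a vertex $z$.*

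1. *If $(o|z)_x\ge\sigma-2\delta$, then $\gamma$ has a vertex $w$ at distance $\sigma-2\delta$ from $x$, and $d(w,x')\le6\delta$.*
2. *Otherwise $z\ne o$. Moreover, if $y$ is a vertex of $\gamma$ at distance $\sigma$ from $x$, then $(y,z)$ is outward.*

*Proof.* Put $\ell=\sigma-2\delta$. In the first case $d(x,z)\ge(o|z)_x\ge\ell$, so $w$ exists. The products $(x'|o)_x$, $(o|z)_x$ and $(z|w)_x$ are all at least $\ell$. Hence $(x'|w)_x\ge\ell-2\delta$, and $d(x',w)\le\sigma-\ell+4\delta=6\delta$.

In the second case $z\ne o$, because $(o|o)_x=d(o,x)\ge\ell$. Since $(z|y)_x=\sigma>(o|z)_x$, we have $(o|y)_x\ge(o|z)_x-\delta$. Thus
$$d(o,z)-d(o,y)=d(y,z)-2(o|z)_x+2(o|y)_x\ge d(y,z)-2\delta .\qquad∎$$

We read the input in $m=\lceil n/B\rceil$ blocks of $B=\lceil\sqrt n(\log n)^{3/2}\rceil$ letters. Let $\rho\ge8\delta$ be a power of two with $\rho=\Theta((\log n)^2)$.

The algorithm keeps a stack of *frames*. Together they describe a path from $o$ to a held vertex $x$. Initially the stack is empty and $x=o$. Each frame is a geodesic, made of a *connector* followed by a *body*. Every edge of the connector has a marker.

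A body $y_0,\dots,y_\lambda$ has length divisible by $\rho$. Its *pieces* are the pairs $(y_i,y_j)$ for which $[i,j]\subseteq[0,\lambda]$ is a dyadic interval of length at least $\rho$. A new frame has markers for all its pieces.

For a frame created $\tau\ge1$ blocks ago, let $\theta$ be the least power of two that is at least $\rho\tau$. This frame keeps markers only for pieces of length at least $\theta$ and for maximal pieces. Its *last piece* ends at $y_\lambda$. The length of that piece is $\theta$ if $\theta\mid\lambda$, and is the largest power of two dividing $\lambda$ otherwise. In both cases the last piece has a marker, and so do all maximal pieces of the body that remains when it is removed.

---

**Algorithm 1** Processing one block

1. Discard the markers that are no longer kept. Read the block, holding $x$ and updating the other markers. Let $z$ be the current vertex.
2. While the stack is not empty:
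   - Let $(x',x)$ be the last piece of the top frame, and let $\sigma$ be its length.
   - If $d(x,z)<\sigma-2\delta$, leave the loop. Otherwise let $w$ be the vertex at distance $\sigma-2\delta$ from $x$ on a geodesic to $z$.
   - Use the marker to search for $x'$ within distance $6\delta$ of $w$. If it is not found, leave the loop.
   - Set $x\leftarrow x'$ and remove the piece from the body.
   - If the body now has length zero, move $x$ back along the connector by testing neighbours, and pop the frame.
3. If the stack is empty, set $\sigma\leftarrow0$. If $d(x,z)\ge\sigma+\rho$, push a frame along a geodesic from $x$ to $z$. Its connector is the first $\sigma$ edges. Its body is the next $\rho\lfloor(d(x,z)-\sigma)/\rho\rfloor$ edges. Move $x$ to the end of the body.

In the last block, stop after step 2. Report $z=o$ if and only if the stack is empty and $z=x$.

---

**Theorem 1.** *If $G$ is a hyperbolic group or a Baumslag–Solitar group, then $S_G(n)=O(\sqrt n(\log n)^{3/2})$.*

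*Proof.* We analyse the ideal run, in which every marker test is answered correctly.

We claim that all pieces are outward. Suppose the loop ends with a nonempty stack. Then the first case of Fact 2 does not hold. So $z\neq o$, and any new body lies on a geodesic between an outward pair. Suppose instead that the loop ends with an empty stack. Then $x=o$, and a new body starts at $o$, so it is outward as well. This proves the claim by induction, and shows that the final report is correct.

Next we bound the connectors. Let the frames on the stack have been created in blocks $\tau_1<\tau_2<\cdots$. The first connector is empty. When frame $i$ was created, frame $i-1$ was on top. So the connector of frame $i$ has length at most $2\rho(\tau_i-\tau_{i-1})$. These lengths sum to at most $2\rho m$.

After step 3 we have $d(x,z)\le\sigma+\rho=O(\rho m)$. Reading a block adds $O(B)$. Removing a piece does not increase $d(x,z)$, since
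$$d(x',z)\le6\delta+d(x,z)-(\sigma-2\delta)\le d(x,z).$$
Moving back along connectors adds at most $2\rho m$ during one block. Hence $d(x,z)=O(B+\rho m)=O(B)$ at all times, and every frame has length $O(B)$.

There is at most one frame of each age. The numbers of markers for connectors, for maximal pieces and for other pieces therefore sum to
$$O(\rho m)+O(m\log n)+\sum_{\tau\le m}O\Big(\frac{B}{\rho\tau}\Big)=O(\sqrt{n\log n}).$$
This gives the claimed space.

The frames ever pushed have total length $O(mB)=O(n)$. So the ideal run makes $O(n)$ tests, and the real run coincides with it with probability $1-O(1/n)$. A run that would exceed the space bound is stopped.

We have decided whether the input $g$ fixes $o$. In a Cayley graph this means $g=1$. In $\mathrm{BS}(p,q)$ it means $g\in\langle a\rangle$, and we additionally test $X(g)=0$ modulo $P$. ∎

## 4 Lower bounds

Our hard words have the form
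$$U_1V_1\;U_2V_2\;\cdots\;U_mV_m\;Z_m^{-1}\cdots Z_2^{-1}Z_1^{-1},$$
where each factor has length $O(L)$ and $m=L=\Theta(\sqrt n)$. The word is trivial if $U_iV_i=Z_i$ for all $i$.

The factor $U_i$ climbs away from the origin. The factor $V_i$ descends to a random depth and climbs in a new direction. With space $o(L)$, the state after $U_i$ says little about the place where $V_i$ will turn. With space $o(m)$, the state in the middle of the word says little about how a typical $Z_i$ was split into two factors. We first study one triple under these two restrictions, and then show that a small-space algorithm imposes both.

### 4.1 Information cost

**Definition 6** (Mountain family). A *mountain family* in $G$ specifies, for each $L$, a random pair $(U,V)$ and a random triple $(U^*,V^*,Z^*)$ of elements of length $O(L)$. We require that $U^*V^*\ne Z^*$ always, and that $Z^*$ has the same law as $UV$.

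The family is *cheap* if the following objects exist along an infinite sequence of values of $L$: a set $\Omega$ with $\log|\Omega|=o(L)$, a map $\alpha:G\to\Omega$, and distributions $\beta(\omega,v)$ and $\nu(z)$ on $\Omega$, for $\omega\in\Omega$ and $v,z\in G$, such that
$$\mathbb E\,\|\beta(\alpha(U),V)-\nu(UV)\|=o(1),\tag{1}$$
$$\mathbb E\,\|\beta(\alpha(U^*),V^*)-\nu(Z^*)\|=1-o(1).\tag{2}$$

Here $\alpha$ is the deterministic message of Alice, who has $U$. The distribution $\beta$ is the randomized message of Bob, who has $V$. Condition (1) says that Bob's message reveals almost nothing beyond the product. Condition (2) says that it still exposes a false product.

### 4.2 Mountains in Baumslag–Solitar groups

Suppose $G=\mathrm{BS}(p,q)$ is not residually finite. Exchanging $p$ and $q$, or changing both signs, gives an isomorphic group. So we may assume $|q|>p\ge2$.

Write $p=dp'$ and $q=dq'$, where $d=\gcd(p,q)$. Then $|q'|\ge2$. Put
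$$D_j=d|q'|^j,\qquad Q=D_L,\qquad R=Q^2 .$$
For a digit string $x\in\{0,\dots,p-1\}^L$ and an integer $N$, define
$$W_x=a^{x_1}t\,a^{x_2}t\cdots a^{x_L}t,\qquad [x,N]=W_xa^N .$$
Iterating $a^{qk}=t^{-1}a^{pk}t$ shows that $a^N$ has length $O(\log(|N|+2))$. So all the elements below have length $O(L)$.

**Fact 3.** *Let $x,x'$ share their first $L-j$ digits, and put $C=W_x^{-1}W_{x'}$.*

1. *If $D_j\mid w$, then $a^w$ commutes with $C$.*
2. *Suppose $j\ge1$ and $x,x'$ differ in digit $L-j+1$. If $D_{j-1}\mid w$ and $D_j\nmid w$, then $a^w$ does not commute with $C$.*

*Proof.* Let $y,y'$ be the last $j$ digits of $x,x'$, so that $C=W_y^{-1}W_{y'}$. Commutation is equivalent to $W_ya^wW_y^{-1}=W_{y'}a^wW_{y'}^{-1}$. If $D_j\mid w$, both sides equal $a^{w(p/q)^j}$.

In the second case the left side is $a^{y_1}ta^{w'}t^{-1}a^{-y_1}$, where $w'=w(p/q)^{j-1}$. Since $p'$ and $q'$ are coprime, $q\nmid w'$. The right side has the same form with $y'_1$. Equality would give
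$$ta^{w'}t^{-1}a^{e}\,ta^{-w'}t^{-1}a^{-e}=1,\qquad e=y'_1-y_1 .$$
As $p\nmid e$, this contradicts Britton's lemma. ∎

We now define the family. In a *level-$j$ sample*, $x$ is uniform, and $x'$ is obtained by resampling the last $j$ digits of $x$. The integers $N\in[0,Q)$ and $N'\in[0,R)$ are independent and uniform.

For the pair, take $j=0$ with probability $1/2$, and otherwise take $j$ uniform in $\{1,\dots,L\}$. From a level-$j$ sample, set
$$U=[x,N],\qquad V=[x,N]^{-1}[x',N'] .$$

For the triple, take $j$ uniform in $\{1,\dots,L\}$. Condition a level-$j$ sample on $x,x'$ differing in digit $L-j+1$. Take $w=iD_{j-1}$, with $i$ uniform in $\{1,\dots,|q'|-1\}$, and set
$$U^*=[x,N],\qquad V^*=[x,N-w]^{-1}[x',N'-w],\qquad Z^*=[x',N'] .$$
Fact 3 gives $U^*V^*\ne Z^*$. In both distributions $(x',N')$ is uniform, so this is a mountain family.

**Lemma 2.** *This family is not cheap.*

*Proof.* Suppose it is cheap. We write $\alpha(x,N)$ and $\nu(x,N)$ for the values at $[x,N]$. Put
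$$e(x,N;x',N')=\big\|\beta\big(\alpha(x,N),[x,N]^{-1}[x',N']\big)-\nu(x',N')\big\| ,$$
and let $e_j$ be its mean over a level-$j$ sample. By (1), $e_0=o(1)$, and the average of $e_1,\dots,e_L$ is $o(1)$. Shifting a uniform element of $[0,R)$ by less than $Q$ changes its law by at most $Q/R=o(1)$. We use this freely.

Choose $j$ uniformly in $\{1,\dots,L\}$, and choose $x$ and $N$ uniformly. Let $\tilde N$ be a conditionally independent copy of $N$, given $j$, $x$, $\alpha(x,N)$ and $N\bmod D_{j-1}$. Put $w=\tilde N-N$. Then $(j,x,\tilde N)$ has the law of $(j,x,N)$, and
$$\alpha(x,\tilde N)=\alpha(x,N),\qquad D_{j-1}\mid w,\qquad |w|<Q .$$

Apply Fact 1 to the message $\alpha(x,N)$, with $T=(x,N\bmod D_0)$ and $Y_j=N\bmod D_j$. Under the conditioning above, $N\bmod D_j$ is on average $o(1)$-close to uniform on $|q'|$ values. Therefore
$$\Pr[D_j\nmid w]\ge\tfrac12-o(1).\tag{3}$$

Using fresh randomness, obtain $x^+$ from $x$ by resampling the last $j-1$ digits, and $x'$ by resampling the last $j$ digits. Choose $N'$ uniformly in $[0,R)$. For a digit string $y$, define
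$$\Delta(y,w)=\mathbb E_{N'}\|\nu(y,N')-\nu(y,N'+w)\| .$$

*Step 1: $\mathbb E\,\Delta(x^+,w)=o(1)$.* By Fact 3,
$$[x,N]^{-1}[x^+,N']=[x,\tilde N]^{-1}[x^+,N'+w] .$$
Alice's messages agree too. So Bob's message is the same on these two inputs, and
$$\|\nu(x^+,N')-\nu(x^+,N'+w)\|\le e(x,N;x^+,N')+e(x,\tilde N;x^+,N'+w).$$
Given $j$, each term on the right has mean at most $e_{j-1}+Q/R$. This averages to $o(1)$.

*Step 2: $\mathbb E\,\Delta(x',w)=o(1)$.* We show that $\Delta$ can be estimated from Alice's message, which barely depends on one digit. Define
$$\hat\Delta(\omega,w)=\mathbb E_{z\in[0,R)}\|\beta(\omega,a^z)-\beta(\omega,a^{z+w})\|\in[0,1].$$
At level $0$, Bob's input is a power of $a$. So for every $y$, every $N^\circ\in[0,Q)$ and every $|w|<Q$,
$$|\Delta(y,w)-\hat\Delta(\alpha(y,N^\circ),w)|\le2\,\mathbb E_{N'}\,e(y,N^\circ;y,N')+2Q/R .$$

Take $N^\circ$ fresh and uniform. Each of $x^+$ and $x'$ is uniformly distributed. So for $y=x^+$, and for $y=x'$, the right side has mean $2e_0+2Q/R=o(1)$.

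Now condition on $(j,x,N,\tilde N)$, which fixes $w$. Then $\alpha(x^+,N^\circ)$ has the law of Alice's message given the first $L-j+1$ digits of $x$. Likewise $\alpha(x',N^\circ)$ has its law given the first $L-j$ digits. By Fact 1, these laws are $o(1)$-close on average. The two means of $\hat\Delta$ thus differ by $o(1)$, and Step 1 gives the claim.

*Step 3: a false product.* Let $V=[x,N]^{-1}[x',N']$, and put
$$\kappa=\|\beta(\alpha(x,\tilde N),V)-\nu(x',N'+w)\| .$$
Since $\alpha(x,\tilde N)=\alpha(x,N)$, we have $\mathbb E\kappa\le\mathbb E\,e_j+\mathbb E\,\Delta(x',w)=o(1)$.

Let $\mathcal E$ be the event that $D_j\nmid w$ and that $x,x'$ differ in digit $L-j+1$. By (3), $\Pr[\mathcal E]\ge1/4-o(1)$.

With $N''=N'+w$, we have $V=[x,\tilde N-w]^{-1}[x',N''-w]$. By Fact 3, this expression is unchanged when $w$ is reduced modulo $D_j$. On $\mathcal E$, the reduced value is $iD_{j-1}$ for some $1\le i<|q'|$. So on $\mathcal E$, the triple $([x,\tilde N],V,[x',N''])$ has the form $(U^*,V^*,Z^*)$.

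At a cost of $Q/R$, replace $N''$ by an independent uniform element of $[0,R)$. Then $(x,\tilde N,x',N'')$ is a level-$j$ sample. Summing over the possible values of $i$ and applying (2), we get
$$\mathbb E[\mathbf 1_{\mathcal E}(1-\kappa)]\le|q'|\cdot o(1)+Q/R=o(1).$$
Together with $\mathbb E\kappa=o(1)$, this gives $\Pr[\mathcal E]=o(1)$, a contradiction. ∎

### 4.3 Mountains in arbitrary groups

Let $F\ni1$ be a finite subset of $G$, with $f=|F|\ge2$. Choose $X_1,\dots,X_L$ independently and uniformly in $F$, and write $g_k=X_1\cdots X_k$. Choose $k$ uniformly in $\{1,\dots,L\}$ and $W$ uniformly in $F^{L-k}$. In products, $W$ stands for the product of its entries.

The *walk family* of $F$ is
$$U=U^*=g_L,\qquad V=V^*=(X_{k+1}\cdots X_L)^{-1}W,\qquad Z^*=g_{k-1}X'W,$$
where $X'$ is uniform in $F\setminus\{X_k\}$. Here $UV=g_kW$, so this is a mountain family.

We use three standard inequalities for density matrices. Let $S$ be the von Neumann entropy. For states $\rho^x$, $x\in F$, with average $\bar\rho$, put
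$$\chi(\rho^\bullet)=S(\bar\rho)-\mathbb E_xS(\rho^x),\qquad \eta=\tfrac12\,\mathbb E_x\|\rho^x-\bar\rho\|_1 .$$

- The quantum Pinsker inequality gives $\chi(\rho^\bullet)\ge2\eta^2$.
- The Alicki–Fannes–Winter inequality [22] gives $\chi(\rho^\bullet)\le2\eta\log f+(1+\eta)H_2(\eta/(1+\eta))$, where $H_2$ is binary entropy. This bound does not depend on the dimension.
- The Powers–Størmer inequality [18] states that $\|\sqrt\rho-\sqrt{\rho'}\|_2^2\le\|\rho-\rho'\|_1$.

**Lemma 3.** *If every walk family of $G$ is cheap, then $G$ is hyperlinear.*

*Proof.* Given $F_0$ and $x_0$, take $F=F_0F_0$. For $0\le k\le L$ and $g\in G$, define a unit vector indexed by $F^{L-k}\times\Omega$:
$$v_k(g)(W,\omega)=\big(f^{-(L-k)}\,\nu(gW)(\omega)\big)^{1/2}.$$
These vectors satisfy
$$\langle v_{k-1}(g),v_{k-1}(g')\rangle=\mathbb E_{x\in F}\langle v_k(gx),v_k(g'x)\rangle.\tag{4}$$

Let $A_k$ be the matrix with columns $\sqrt{\Pr[g_k=g]}\,v_k(g)$. For $k\ge1$ and $x\in F$, let $A_k^x$ be the matrix with columns $\sqrt{\Pr[g_{k-1}=g]}\,v_k(gx)$. Define the density matrices
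$$\rho_k=A_kA_k^*,\qquad\rho_k^x=A_k^x(A_k^x)^*,\qquad\gamma_k^x=(A_k^x)^*A_k^x .$$
The average of $\rho_k^x$ over $x$ is $\rho_k$. By (4), the average of $\gamma_k^x$ is $\gamma_k=A_{k-1}^*A_{k-1}$.

*Step 1: $\mathbb E_{k,x}\|\rho_k^x-\rho_k\|_1=o(1)$.* In the definition of $v_k(g_k)$, replace $\nu(g_kW)$ by $\beta(\alpha(U),(X_{k+1}\cdots X_L)^{-1}W)$. This gives a unit vector $\hat v_k$ that depends only on $(\alpha(U),X_{>k})$.

Squared Euclidean distance between square roots of distributions is at most twice their total variation distance. So, by (1), the squared distance between $\hat v_k$ and $v_k(g_k)$ has mean $o(1)$.

Apply Fact 1 with the $X_k$ in reverse order. On average over $k$, the pair $(\alpha(U),X_{>k})$ is $o(1)$-close to being independent of $X_k$. Now $\rho_k^x$ is the expectation of $v_k(g_k)v_k(g_k)^*$ given $X_k=x$, and $\rho_k$ is its unconditional expectation. Replacing $v_k(g_k)$ by $\hat v_k$ in both proves the claim.

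*Step 2: $\mathbb E_{k,x}\|\gamma_k^x-\gamma_k\|_1=o(1)$.* The matrices $AA^*$ and $A^*A$ have the same nonzero eigenvalues. Hence
$$\chi(\gamma_k^\bullet)-\chi(\rho_k^\bullet)=S(\rho_{k-1})-S(\rho_k).$$
As $\rho_0$ is pure, these differences sum to $-S(\rho_L)\le0$. By Step 1 and the Alicki–Fannes–Winter inequality, $\mathbb E_k\,\chi(\rho_k^\bullet)=o(1)$. So $\mathbb E_k\,\chi(\gamma_k^\bullet)=o(1)$, and Pinsker's inequality proves the claim.

*Step 3: unitary matrices.* Conditions (1) and (2) give $\mathbb E\|\nu(g_kW)-\nu(Z^*)\|=1-o(1)$. Since $f$ is constant, we can fix $k<L$ with two properties. The distances in Steps 1 and 2 are $o(1)$ at levels $k$ and $k+1$, for every $x$. Also,
$$\mathbb E\,\langle v_k(g_{k-1}),v_k(g_{k-1}x_0)\rangle=o(1).\tag{5}$$

Place all the vectors in one space of sufficiently large finite dimension. Write $A=A_{k-1}$ and $\rho=AA^*$. Polar decomposition gives $A=J\sqrt{\gamma_k}$ and $A_k^x=J_x\sqrt{\gamma_k^x}$, with isometries $J$ and $J_x$. Choose a unitary $P_x$ with $P_xJ=J_x$. By the Powers–Størmer inequality,
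$$\|P_xA-A_k^x\|_2=o(1).$$
That is, $P_x$ maps $v_{k-1}(g_{k-1})$ to $v_k(g_{k-1}x)$, with mean square error $o(1)$. In the same way, there are unitaries $Q_y$ that map $v_k(g_k)$ to $v_{k+1}(g_ky)$, with mean square error $o(1)$.

The law of $g_{k-1}x$ is at most $f$ times the law of $g_k$. So for $x,y\in F_0$, both $Q_yP_x$ and $Q_1P_{xy}$ map $v_{k-1}(g_{k-1})$ close to $v_{k+1}(g_{k-1}xy)$. Write $M\approx M'$ if $\|(M-M')A\|_2=o(1)$, and set
$$\pi(x)=P_1^*P_x,\qquad C_y=P_1^*Q_1^*Q_yP_1 .$$
We have shown that $C_y\pi(x)\approx\pi(xy)$. Taking $x=1$ gives $C_y\approx\pi(y)$.

Moreover $P_x\rho P_x^*$ is $o(1)$-close to $\rho_k^x$, and hence to $\rho_k$, in trace norm. Therefore
$$\|\pi(x)\rho\,\pi(x)^*-\rho\|_1=o(1)\qquad(x\in F).\tag{6}$$
By (6), the relation $C_y\approx\pi(y)$ survives multiplication by $\pi(x)$ on the right. Using (5) as well, we obtain
$$\pi(y)\pi(x)\approx\pi(xy)\quad(x,y\in F_0),\qquad\operatorname{tr}(\rho\,\pi(x_0))=o(1).\tag{7}$$

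*Step 4: rounding.* We finish with the level-set argument of Connes [7]; see also [20]. For $t>0$, let $\Pi_t$ project onto the eigenspaces of $\rho$ with eigenvalue above $t$. Then $\int\Pi_t\,dt=\rho$.

Let $\lambda_i$ be the eigenvalues of $\rho$. Let $c_{ij}$ be the squared moduli of the entries of $\pi(x)$ in its eigenbasis. Cauchy–Schwarz, the Powers–Størmer inequality and (6) give
$$\int\|\pi(x)\Pi_t-\Pi_t\pi(x)\|_2^2\,dt=\sum_{i,j}c_{ij}|\lambda_i-\lambda_j|\le2\,\|\pi(x)\sqrt\rho-\sqrt\rho\,\pi(x)\|_2=o(1).$$
Also, $\int\|M\Pi_t\|_2^2\,dt=\|MA\|_2^2$ for every matrix $M$.

Choose $t$ with probability density $D_t=\operatorname{tr}\Pi_t$. With probability $1-o(1)$, all the commutators above, and all the matrices $(\pi(y)\pi(x)-\pi(xy))\Pi_t$, have squared norm $o(D_t)$. The variable $\operatorname{Re}\operatorname{tr}(\Pi_t\pi(x_0))/D_t$ lies in $[-1,1]$ and has mean $o(1)$, by (7). So it is at most $1/2$ with probability at least $1/3-o(1)$. Fix a value of $t$ with both properties.

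On the range of $\Pi_t$, let $u(x)$ be a unitary polar factor of $\Pi_t\pi(x)\Pi_t$. It differs from $\pi(x)\Pi_t$ by squared norm $o(D_t)$. The transposes of the matrices $u(x)$ then satisfy Definition 4. ∎

### 4.4 From many mountains to one

The next lemma is the direct sum argument of [15], with the products $Z_i$ as the conditioning variables.

**Lemma 4.** *If $S_G(n)$ is not $\Omega(\sqrt n)$, then every mountain family in $G$ is cheap.*

*Proof.* Take a sequence of lengths $n$ along which $S_G(n)=o(\sqrt n)$. Run slowly many copies of the algorithm and take the majority. This gives error $\epsilon=o(1)$, with a state set $\Omega$ satisfying $s=\log|\Omega|=o(\sqrt n)$.

Choose $m=L=\Theta(\sqrt n)$ so that $3m$ elements of the family have total length at most $n$. Draw independent pairs $(U_i,V_i)$, and put $Z_i=U_iV_i$. Run the algorithm on the hard word, with an independent random tape for each factor. Let $C$ consist of the initial state and the tapes of the first $2m$ factors. Let $M$ be the state after $V_m$.

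Apply Fact 1 to $M$ and the pairs $(U_i,V_i)$, conditioned on $(C,Z_1,\dots,Z_m)$. For an index $i$, put
$$T=\big(C,\ (U_h,V_h)_{h<i},\ (Z_h)_{h>i}\big).$$
We obtain an index $i$ for which the laws of $M$ given $(T,U_i,V_i)$ and given $(T,Z_i)$ are at average distance at most $\sqrt{s/m}$. Note that $T$ is independent of $(U_i,V_i)$.

For each value of $T$, define three objects.

- $\alpha_T(u)$ is the state after the factor $U_i=u$. It is determined by $T$ and $u$.
- $\beta_T(\omega,v)$ is the law of the state reached from $\omega$ by reading $v$ and then the later pairs. Bob draws each later pair privately, conditioned on its product $Z_h$.
- $\nu_T(z)$ is the law of $M$ given $T$ and $Z_i=z$. It is arbitrary if $z$ has probability zero.

By the choice of $i$,
$$\mathbb E\,\|\beta_T(\alpha_T(U),V)-\nu_T(UV)\|\le\sqrt{s/m}.$$

Given $T$ and $z$, consider the test that starts from a state, reads $Z_m^{-1}\cdots Z_1^{-1}$ with $Z_i=z$, and returns the algorithm's answer. The variable $Z^*$ has the law of $Z_i$. So the test for $Z^*$ accepts a sample of $\nu_T(Z^*)$ with average probability at least $1-\epsilon$.

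Now replace the $i$th triple by $(U^*,V^*,Z^*)$. The hard word becomes a conjugate of $U^*V^*(Z^*)^{-1}\ne1$. So the same test accepts a sample of $\beta_T(\alpha_T(U^*),V^*)$ with average probability at most $\epsilon$. The average distance between these two distributions is thus at least $1-2\epsilon$.

Some value of $T$ makes the sum of the errors in (1) and (2) at most $\sqrt{s/m}+2\epsilon=o(1)$. ∎

Combining Lemma 4 with Lemmas 2 and 3 gives our two bounds.

**Theorem 2.** *If $G=\mathrm{BS}(p,q)$ is not residually finite, then $S_G(n)=\Omega(\sqrt n)$.*

**Theorem 3.** *If a finitely generated group $G$ is not hyperlinear, then $S_G(n)=\Omega(\sqrt n)$.*

Linear groups need only logarithmic space [13], so Theorems 1 and 2 give the classification.

**Corollary 1.** *Let $G=\mathrm{BS}(p,q)$. If $|p|=1$, $|q|=1$ or $|p|=|q|$, then $S_G(n)=O(\log n)$. Otherwise $S_G(n)$ is both $\Omega(\sqrt n)$ and $O(\sqrt n(\log n)^{3/2})$.*

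A distinguisher yields a streaming algorithm with twice the space [13]. Hence, for every fixed $\epsilon<1/2$, the group $\mathrm{BS}(2,3)$ has no $\epsilon$-distinguisher with space $o(\sqrt n)$.

### 4.5 Distinguishers

The state of a distinguisher already depends only on the product. One mountain of length $\Theta(n)$ is therefore enough, and it yields permutations.

**Theorem 4.** *If a finitely generated group $G$ is not sofic, there is an $\epsilon>0$ such that $\epsilon$-distinguishers for $G$ need space $\Omega(n)$.*

*Proof.* Otherwise there are distinguishers with error $o(1)$ and space $o(n)$, along a sequence of lengths $n$. Fix a finite symmetric set $F\ni1$. Draw $X_1,\dots,X_L$ uniformly from $F$, where $L=\Theta(n)$ is small enough that all words below have length at most $n$.

Let $\omega_k$ be the state after $X_1,\dots,X_k$. Write $\omega\cdot x$ for the state reached from $\omega$ by reading $x$. Call $\omega$ *good* if $(\omega\cdot x)\cdot y=\omega\cdot(xy)$ whenever $x,y,xy\in F$, and $\omega\cdot x\ne\omega$ for all $x\in F\setminus\{1\}$.

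By averaging, we can fix the initial state so that two events have probability $1-o(1)$ over $k$ and the $X_i$. First, $\omega_{k-1}$ is good. Second, reading $X_L^{-1},\dots,X_{k+1}^{-1}$ from $\omega_L$ leads to $\omega_k$.

Thus $\omega_k$ agrees with a function of $(\omega_L,X_{>k})$ with probability $1-o(1)$. By Fact 1, it is $o(1)$-close to independent of $X_k$, on average over $k$. Fix a $k$ for which this independence holds and $\omega_{k-1}$ is good with probability $1-o(1)$. Let $\mu$ be the law of $\omega_{k-1}$.

For every $x\in F$, the image of $\mu$ under $x$ is $o(1)$-close to the law of $\omega_k$. Comparing with $x=1$ shows that it is $o(1)$-close to $\mu$. Each $x$ is injective on good states, because $x^{-1}$ undoes it. Hence
$$\sum_{\omega\text{ good}}\max\{\mu(\omega)-\mu(\omega\cdot x),0\}=o(1).$$

Let $E_t=\{\omega:\mu(\omega)>t\}$, so that $\int|E_t|\,dt=1$. Count the states of $E_t$ that are not good, or that some $x\in F$ sends outside $E_t$. The integral of this count over $t$ is $o(1)$. So for some nonempty $E_t$, these states form an $o(1)$ fraction.

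Each $x$ maps the remaining states injectively into $E_t$. Extend these maps to permutations of $E_t$, acting on the right. They satisfy Definition 4, so $G$ is sofic, a contradiction. ∎

Sandhu and Thom [19, Theorem A] prove that there is a torsion-free hyperbolic group that is not sofic. With Theorems 1, 3 and 4, this gives our conclusions for hyperbolic groups.

**Corollary 2.** *Every hyperbolic group has $S_G(n)=O(\sqrt n(\log n)^{3/2})$. Either all hyperbolic groups are hyperlinear, or some hyperbolic group has $S_G(n)=\Omega(\sqrt n)$. Unconditionally, there are a hyperbolic group and an $\epsilon>0$ for which $\epsilon$-distinguishers need space $\Theta(n)$.*
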